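\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Space}{\mathcal{S}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\CR}{\mathit{CR}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\edot}{\boxdot}

\title{A Short Proof of the Envelope Theorem for\\ Almost Space Homogeneous Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perfect sampling by envelopes replaces all the trajectories of a Markov chain by one interval that contains them. Bu\v{s}i\'c, Gaujal and Pin showed that, for an almost space homogeneous event in dimension $d$, the tightest update of this interval can be computed in $O(d^2)$ operations. Their proof enumerates six cases. We derive the whole theorem from one identity between sets: unless a component is blocked everywhere, blocking can add values to its image but removes none. The identity also gives the exact image in each component, as a union of at most two intervals.
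\end{abstract}

\noindent{\bf AMS classification:} Primary: 60J10, 65C05. Secondary: 68M20.

\section{Introduction}

Coupling from the past, due to Propp and Wilson \cite{PW}, draws a state exactly from the stationary distribution of a finite Markov chain. In its basic form it follows one trajectory per state. Two trajectories suffice for monotone chains \cite{PW} and for anti-monotone ones \cite{HN}. For other chains, coalescence can be detected with the sandwiching processes of Kendall and M{\o}ller \cite{KM} or the bounding chains of Huber \cite{Hu}.

Bu\v{s}i\'c, Gaujal and Pin \cite{BGP} bound the trajectories by an interval of a lattice, called the envelope. They prove two theorems (numbers and comparisons refer to the arXiv version of their paper).
\begin{itemize}
\item Theorem 3.2 says that an envelope started in the past yields a stationary sample once it shrinks to a point. This consequence of \cite{PW} goes back to Bu\v{s}i\'c, Gaujal and Vincent \cite{BGV}; see \cite[Section 2.2]{BC} for the attribution.
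\item Theorem 4.4, the main new theorem, says that an explicit algorithm computes the exact envelope of any \emph{almost space homogeneous event} (ASHE) in $O(d^2)$ operations. It covers forks, joins, negative customers and batches, which had been treated one by one in \cite{BGV}.
\end{itemize}

The only earlier proof of the second theorem that we know is in \cite[Appendix A]{BGP}. It uses a lemma on the components blocked in some state of an interval, and a criterion for those blocked in every state. It then lists a minimum and a maximum in each of six cases. The reader is left to check that each of these twelve values is a bound and is attained. The attaining states change from case to case and need not be corners of the interval.

In this paper we compute the whole image of each component, which turns out to be easier than finding its extremes. The states where a given component is not blocked form a box. If this box is nonempty, it already produces every value that the component could reach without any blocking. The image is therefore the unblocked image together with the values that stay in place (Proposition \ref{prop:image}). This argument has no case distinction on the signs of the moves or on the source of the blocking, and it locates no extremal state. The branches of the algorithm just write out the endpoints of this union. Splitting a box along a test and joining the two images is standard in interval analysis of programs \cite{CC}. The observation added here is that, for an ASHE, the test can be dropped from the unblocked part without loss.

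Section \ref{sec:def} recalls envelopes. For completeness it proves the first theorem by the usual argument of \cite{PW}, for which we claim no novelty. Section \ref{sec:ashe} gives the new proof of the main theorem and uses no earlier result. Section \ref{sec:ex} illustrates it on two queueing events.

\section{Definitions and Basic Properties}
\label{sec:def}

The definitions and most of the notation come from \cite{BGP}.

\subsection{Envelopes}

Let $\Space$ be a finite lattice and $A$ a finite set of \emph{events}. Each $a\in A$ acts on $\Space$ by a map $x\mapsto x\cdot a$. For $m\le M$, let $[m,M]=\{x: m\le x\le M\}$. The \emph{envelope transition}
\[
[m,M]\edot a=\Big[\inf_{x\in[m,M]}x\cdot a,\ \sup_{x\in[m,M]}x\cdot a\Big]
\]
gives the smallest interval containing the image of $[m,M]$. Both actions extend to words, read from left to right. By induction, $x\cdot w\in\Space\edot w$ for every state $x$ and every word $w$.

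\subsection{Perfect Sampling}

Let $u_0,u_{-1},\dots$ be i.i.d.\ events, and let $\pi$ be a stationary distribution of the matrix $P(x,y)=\PP(x\cdot u_0=y)$. Put $w_n=u_{-n+1}\cdots u_0$, and let $\tau_e$ be the least $n$ such that $\Space\edot w_n$ is a single point.

\begin{theorem}[{\cite{BGV}; \cite[Theorem 3.2]{BGP}}]
Suppose that $\Space\edot w$ is a single point for some word $w$ of positive probability. Then $\tau_e$ is almost surely finite, and the point $Z$ of $\Space\edot w_{\tau_e}$ has distribution $\pi$.
\end{theorem}

The hypothesis holds whenever the envelope, run forward or from the past, shrinks to a point with positive probability.

\begin{proof}
The operation $\edot$ preserves inclusion and sends points to points. So any word containing $w$ as a factor reduces $\Space$ to a point, and almost surely some $w_n$ is such a word.

Let $\xi$ have distribution $\pi$ and be independent of the events. For each fixed $n$, the state $\xi\cdot w_n$ has distribution $\pi$. It equals $Z$ when $n\ge\tau_e$, because $w_n$ then ends with $w_{\tau_e}$. Hence $|\PP(Z=y)-\pi(y)|\le\PP(\tau_e>n)\to0$ for every state $y$.
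\end{proof}

\section{Almost Space Homogeneous Events}
\label{sec:ashe}

Now let $\Space=[0,C_1]\times\dots\times[0,C_d]\subset\mathbb{Z}^d$, with the product order. All intervals consist of integer points, and $\vee$, $\wedge$ denote maximum and minimum.

\begin{definition}
An ASHE $a$ is given by a vector $v\in\mathbb{Z}^d$ and a relation $\Rel$ on $\{1,\dots,d\}$. Write $i\to j$ for $(i,j)\in\Rel$. The \emph{critical} components of a state $x$ form the set $\CR(x)=\{i: x_i+v_i\notin[0,C_i]\}$. Component $j$ is \emph{blocked} at $x$ if $i\to j$ for some $i\in\CR(x)$. The event acts by
\[
(x\cdot a)_j=
\begin{cases}
x_j & \text{if $j$ is blocked at $x$,}\\
T_j(x_j) & \text{otherwise,}
\end{cases}
\qquad T_j(s)=\big((s+v_j)\vee0\big)\wedge C_j .
\]
\end{definition}

\subsection{Computing the envelopes}

Fix states $m\le M$. Algorithm 3 of \cite{BGP} can be written as follows. First form the sets
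\begin{align*}
\Act&=\{j: v_j\ne0\},\\
X&=\{j\in\Act: i\to j\text{ for some }i\in\CR(m)\cup\CR(M)\},\\
X^*&=\{j\in\Act: i\to j\text{ for some }i\in\CR(m)\cup\CR(M),\ i\ne j\},\\
Y&=\{j\in\Act: i\to j\text{ for some }i\in\CR(m)\cap\CR(M)\}.
\end{align*}
Then return, for each $j$, the interval given in the table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|ll}
\text{line}&\text{condition}&[m'_j,M'_j]&\\ \hline
1& j\notin\Act\text{ or }j\in Y & [m_j,\ M_j]&\\ \hline
2& j\in\Act\setminus X & [T_j(m_j),\ T_j(M_j)]&\\ \hline
3& j\in X^*\setminus Y & [m_j,\ (M_j+v_j)\wedge C_j]&\text{if }v_j>0\\
 & & [(m_j+v_j)\vee0,\ M_j]&\text{if }v_j<0\\ \hline
4& j\in X\setminus(X^*\cup Y) & [(m_j+v_j)\wedge(C_j-v_j+1),\ C_j]&\text{if }v_j>0\\
 & & [0,\ (M_j+v_j)\vee(-v_j-1)]&\text{if }v_j<0
\end{array}
\]

\begin{theorem}[{\cite[Theorem 4.4]{BGP}}]
\label{thm:main}
For every ASHE $a$ and all states $m\le M$, the algorithm returns $[m',M']=[m,M]\edot a$. It takes $O(d^2)$ elementary operations.
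\end{theorem}

\subsection{The image of an interval}

For each component $j$, define its range, its critical values, its blocked values and its image:
\begin{align*}
I_j&=[m_j,M_j], & W_j&=\{x_j: x\in[m,M],\ j\text{ is blocked at }x\},\\
K_j&=\{s\in I_j: s+v_j\notin[0,C_j]\}, & V_j&=\{(x\cdot a)_j: x\in[m,M]\}.
\end{align*}

\begin{proposition}
\label{prop:image}
If $K_i\ne I_i$ for every $i\to j$, then
\begin{equation}
\label{eq:image}
V_j=T_j(I_j)\cup W_j .
\end{equation}
\end{proposition}

\begin{proof}
The states of $[m,M]$ at which $j$ is not blocked form a product $F_1\times\dots\times F_d$, where $F_i=I_i\setminus K_i$ if $i\to j$ and $F_i=I_i$ otherwise. No factor is empty, so $V_j=T_j(F_j)\cup W_j$.

It remains to see that $T_j(F_j)=T_j(I_j)$ when $F_j=I_j\setminus K_j\ne\emptyset$. If an interval meets $[0,C_j]$, then truncating its points to $[0,C_j]$ gives its intersection with $[0,C_j]$, since it contains any boundary that it overshoots. The interval $I_j+v_j$ does meet $[0,C_j]$, so
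\[
T_j(I_j)=(I_j+v_j)\cap[0,C_j]=T_j(I_j\setminus K_j).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Infima and suprema in $\Space$ are taken componentwise. So we must show that $[m'_j,M'_j]$ is the smallest interval containing $V_j$.

A point of $[0,C_i]$ shifted by $v_i$ can leave $[0,C_i]$ only on the side to which $v_i$ points. Thus $K_i$ is an initial or a final segment of $I_i$, and the tests of the algorithm read
\[
i\in\CR(m)\cup\CR(M)\iff K_i\ne\emptyset,\qquad
i\in\CR(m)\cap\CR(M)\iff K_i=I_i .
\]
On line 1, either $v_j=0$ or $j$ is blocked throughout $[m,M]$, so $V_j=I_j$. On the other lines, Proposition \ref{prop:image} applies. The states at which $j$ is blocked form the union of the slabs $\{x\in[m,M]: x_i\in K_i\}$ over $i\to j$. In component $j$, a nonempty slab projects onto $I_j$ if $i\ne j$, and onto $K_j$ if $i=j$. On lines 2, 3 and 4, the set $V_j$ is therefore, respectively,
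\[
T_j(I_j),\qquad T_j(I_j)\cup I_j,\qquad T_j(I_j)\cup K_j .
\]

The table lists the endpoints of these sets. For lines 2 and 3, this holds because $T_j(I_j)=[T_j(m_j),T_j(M_j)]$ and $T_j$ moves no point of $I_j$ against the direction of $v_j$. On line 4 we have $\emptyset\ne K_j\ne I_j$, so $T_j(I_j)\cup K_j$ equals
\begin{align*}
&[m_j+v_j,\ C_j]\cup[C_j-v_j+1,\ M_j] &&\text{if }v_j>0,\\
&[0,\ M_j+v_j]\cup[m_j,\ -v_j-1] &&\text{if }v_j<0.
\end{align*}

Finally, $\Act$, $\CR(m)$ and $\CR(M)$ are computed in $O(d)$ operations. One pass through $\Rel$ marks the elements of $X$, $X^*$ and $Y$, after which each component takes constant time. The total is $O(d+|\Rel|)$ when $\Rel$ is given as a list, and $O(d^2)$ whether it is a list or a matrix. \qed

\section{Queueing Network Examples}
\label{sec:ex}

The envelopes of the following events are known from \cite{BGV,BGP}. We use them to illustrate the two nonempty forms of $W_j$ in \eqref{eq:image}.

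\paragraph{Negative customers}
A customer who leaves queue 1 removes a customer from queue 2, so $v=(-1,-1)$ and $\Rel=\{(1,2)\}$. Take $[m,M]=[0,3]\times[2,5]$. The first component is never blocked, and $V_1=[0,2]$. The second is blocked on the slab $x_1=0$, so $W_2=I_2$ and $V_2=[1,4]\cup[2,5]$. The envelope is $[0,2]\times[1,5]$.

\paragraph{Batch arrivals}
A queue of capacity $10$ receives a batch of $5$ customers, which is rejected unless it fits entirely. Here $v=5$ and $\Rel=\{(1,1)\}$. Take $[m,M]=[4,7]$. Then $W_1=K_1=[6,7]$ and $V_1=[9,10]\cup[6,7]$, so the envelope is $[6,10]$. Its endpoints come from the interior states $6$ and $5$, and \eqref{eq:image} gives them without a search for these states. It also shows that the value $8$ is not reached.

\section{Conclusion}

The envelope theorem for ASHEs rests on two facts. The states where a component is not blocked form a product, and truncating an interval that meets $[0,C_j]$ is the same as intersecting it with $[0,C_j]$. Together they give the exact image of every component, and the algorithm of \cite{BGP} returns the endpoints of these images. The argument concerns a single transition and gives no new information on the coupling time.

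\end{document}
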